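\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rema}[prop]{Remark}

\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\D}{\Delta}
\newcommand{\ii}{^{-1}}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Finding disks in trivial braid diagrams by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dehornoy's theorem that trivial braid diagrams with at least one crossing must contain a disk when there are $3$~strands, and need not when there are more. The positive part, for all Artin--Tits groups of dihedral type, follows from one telescoping sum and uses nothing but the defining relation. The negative part follows from a count of crossings in an explicit commutator.
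\end{abstract}

\maketitle

\section{Introduction}

Call a braid diagram \emph{trivial} when it can be unbraided by an isotopy. In the trivial diagrams $\s_1\s_1\ii$ and $\s_1\s_2\s_1\s_2\ii\s_1\ii\s_2\ii$, one sees two strands that cross, later cross back, and meanwhile border a ribbon that no other strand pierces. Such a pattern is called a \emph{disk}, and Dehornoy~\cite{Deh} considered

\begin{ques}\label{Q:Disk}
Must there be a disk in each trivial $n$-strand diagram that has some crossing?
\end{ques}

The purpose of this note is to give a simpler proof of his answer:

\begin{prop}[{\cite[Proposition~1.2]{Deh}}]\label{P:Main}
Question~\ref{Q:Disk} has a positive answer for $n = 3$, and a negative one for each $n \ge 4$.
\end{prop}

The negative part is treated in Section~\ref{S:Disks}. In~\cite{Deh}, it rests on a diagram with $34$~crossings, for which the absence of disks is left to a systematic search using a solution of the word problem. Our diagram has $60$~crossings, but it is regular enough to be checked by hand in a few lines.

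The positive part is treated in Section~\ref{S:Loops}, together with its extension to the Artin--Tits groups of type~$I_2(m)$ \cite[Proposition~5.1]{Deh}. As in~\cite{Deh}, we view a trivial word as a loop in the Cayley graph, choose a vertex where the sign of the letters changes, and show that the loop suitably returns to that vertex up to a power of the element~$\D$. In~\cite{Deh}, the return is deduced from a global description of the Cayley graph, which requires a theory of valuations in Garside monoids. Here we observe that a certain sum vanishes along every loop. The change of sign contributes a positive term, so there is a negative term, and any such term marks the other end of a disk. No monoid, normal form, or van Kampen diagram is involved, and no result of~\cite{Deh} is used.

\section{Disks and crossing numbers}\label{S:Disks}

We identify $n$-strand diagrams with words in the letters $\s_1^{\pm1}, \dots, \s_{n-1}^{\pm1}$. A diagram is the projection of a geometric braid in $\mathbb R^2 \times [0,1]$, which joins equally spaced collinear points $P_1, \dots, P_n$ at level~$0$ to the corresponding points $P'_1, \dots, P'_n$ at level~$1$. For any group presentation, we write $w \equiv w'$ when the words $w$ and~$w'$ represent the same element. Subwords always consist of consecutive letters. The following notions come from~\cite{Deh}.

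\begin{defi}
Let $e = \pm1$.

(i) A diagram $\s_i^e y \s_j^{-e}$ is a \emph{disk} if the strands starting at $P_i$ and~$P_{i+1}$, together with the segments $[P_i, P_{i+1}]$ and $[P'_j, P'_{j+1}]$, form a closed curve that bounds in $\mathbb R^2 \times [0,1]$ an embedded disk avoiding the other strands.

(ii) For any group presentation, a word $s^e y\, t^{-e}$, where $s$ and~$t$ are generators, is a \emph{removable pair} if we have $s^e y\, t^{-e} \equiv y$.
\end{defi}

For braids, the two notions coincide \cite[Proposition~2.1]{Deh}, as a consequence of a theorem of Fenn, Rolfsen and Zhu~\cite{FRZ}. We shall not need this fact, because our arguments apply directly to both.

Name each strand by its initial position, and let $c_z(p,q)$ be the number of crossings between the strands $p$ and~$q$ in the diagram~$z$, counted with signs. This number is unchanged when $z$ is replaced with an equivalent word.

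\begin{lemm}\label{L:Balance}
Assume that the diagram~$z$ is a disk or a removable pair. Then its first and last crossings involve the same strands~$p, q$, and we have $c_z(p,r) = c_z(q,r)$ for every other strand~$r$.
\end{lemm}

\begin{proof}
Write $z = \s_i^e y \s_j^{-e}$ and $\{p,q\} = \{i,i+1\}$. If $z$ is a disk, the first assertion holds by definition. The boundary of the disk winds $\pm\frac12(c_z(p,r) - c_z(q,r))$ times around the strand~$r$, and this number is zero since the disk avoids that strand.

Assume now $z \equiv y$. Each strand $r \ne p,q$ ends at the same position in~$z$ and in~$y$, so it takes no part in the last crossing of~$z$. As the first crossing exchanges $p$ and~$q$, we obtain $c_z(p,r) = c_y(q,r) = c_z(q,r)$.
\end{proof}

The negative part of Proposition~\ref{P:Main} is contained in

\begin{prop}\label{P:Four}
Put $L = \s_1\s_2^2\s_1$, $R = \s_3\s_2^2\s_3$, and
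$$u = \s_1\s_2\,\s_3^6\,\s_2\s_1, \qquad v = RLRLR.$$
Then, for each $n \ge 4$, the $n$-strand diagram $w = uvu\ii v\ii$ is trivial, and it contains neither a disk nor a removable pair.
\end{prop}

\begin{proof}
In $B_3 = \langle a, b \,;\, aba = bab\rangle$, the central element $(aba)^2 = ab^2ab^2$ is the product of $ab^2a\ii$ and~$a^2b^2$. Two elements with a central product commute, so we have
$$(aba)^6 = ab^6a\ii\,(a^2b^2)^3 = (ab^6a)(b^2a^2b^2a^2b^2).$$
For the same reason, the pure braids $ab^6a$ and $b^2a^2b^2a^2b^2$ commute. Replacing the strand~$2$ with two close parallel strands preserves isotopy, and it turns these two diagrams into $u$ and~$v$. Hence we have $uv \equiv vu$, and $w$ is trivial.

Define the \emph{differences} of a crossing of the strands~$p,q$ to be the numbers $c(p,r) - c(q,r)$ with $r \ne p,q$, where $c$ is computed in the part of the diagram that precedes the crossing. Including the crossing itself would not change them. If $w$ contained a disk or a removable pair, then, by Lemma~\ref{L:Balance}, some crossing in the positive half~$uv$ and some crossing in the negative half~$(vu)\ii$ would involve the same strands and have the same differences. Now the prefix of~$w$ that ends with a given letter of~$(vu)\ii$ is equivalent to the prefix of~$vu$ that precedes the corresponding letter. So it suffices to show that a crossing of the diagram~$uv$ and a crossing of the diagram~$vu$ never have the same strands and the same differences.

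The strands $2$ and~$3$ do not cross. The strands $1$ and~$4$ cross in the block~$\s_3^6$ only, where $c(1,2) - c(4,2)$ equals $1 - 0$ in~$uv$ and $5 - 6$ in~$vu$. Every other crossing involves strands $p$ and~$q$ with $\{p,p'\} = \{1,4\}$ and $\{q,q'\} = \{2,3\}$, and we consider its differences
$$\alpha = c(p,p') - c(q,p'), \qquad \beta = c(p,q') - c(q,q') = c(p,q').$$
A block~$L$ adds~$2$ to $c(1,2)$ and~$c(1,3)$, and a block~$R$ adds~$2$ to $c(4,2)$ and~$c(4,3)$, so the values of~$\alpha$ are as follows:
$$\begin{array}{c|cccccccc}
uv & \s_1\s_2 & \s_3^6 & \s_2\s_1 & R & L & R & L & R\\ \hline
p & 1 & & 1 & 4 & 1 & 4 & 1 & 4\\
\alpha & 0 & & 6 & 4 & 4 & 2 & 2 & 0
\end{array}$$
$$\begin{array}{c|cccccccc}
vu & R & L & R & L & R & \s_1\s_2 & \s_3^6 & \s_2\s_1\\ \hline
p & 4 & 1 & 4 & 1 & 4 & 1 & & 1\\
\alpha & 0 & -2 & -2 & -4 & -4 & -6 & & 0
\end{array}$$
The only common value is $\alpha = 0$. For each~$p$, it occurs only in the first block of one word, where $\beta \le 2$ holds, and in the last block of the other word, where $\beta \ge 4$ holds. So the differences never agree.
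\end{proof}

\begin{rema}
Doubling a strand is suggested by the end of~\cite{Deh}, where it is noticed that two strands of the original counter-example can be merged into one. Labelling crossings by means of the earlier crossings is a variant of the naming argument of~\cite{Dist}.
\end{rema}

\section{A sum along loops}\label{S:Loops}

Fix $m \ge 2$, and let $A$ be the Artin--Tits group of type~$I_2(m)$. It has two generators~$a,b$ and one relation $aba\ldots = bab\ldots$, with $m$~letters on each side. We denote by~$\D$ the element that both sides represent. The letters $a, b$ are called positive, and $a\ii, b\ii$ negative. We shall prove

\begin{prop}\label{P:Dihedral}
Every nonempty word that represents~$1$ in~$A$ contains a removable pair $s^e y\, t^{-e}$. Moreover, the pair can be chosen so that it represents $s^r\D^k$ for some integers~$r,k$ with $s\D^k = \D^k t$.
\end{prop}

Give each letter a \emph{weight} by setting
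$$\chi(a) = \chi(b\ii) = 1, \qquad \chi(b) = \chi(a\ii) = -1.$$
An alternating positive word of length~$m+1$, with first letter~$s$ and last letter~$t$, represents both $s\D$ and~$\D t$. So conjugation by~$\D$ fixes $a$ and~$b$ if $m$ is even, and it exchanges them if $m$ is odd. Hence, for each letter~$x$ and each integer~$k$,
\begin{equation}\label{E:Conj}
\D^k x \D^{-k} \text{ is a letter of the same sign as } x \text{, with weight } (-1)^{mk}\chi(x).
\end{equation}

For a word $w = x_1 \cdots x_\ell$, let $g_i$ denote the element of~$A$ represented by $x_1 \cdots x_i$. Thus $g_{i-1}$ and~$g_i$ are the ends of the $i$th edge of the path traced by~$w$ in the Cayley graph. We need one auxiliary result.

\begin{lemm}\label{L:Sum}
Assume that $f : A \to \ZZ$ satisfies $f(g\D) = (-1)^m f(g)$ for every~$g$. Then, for every word $x_1 \cdots x_\ell$ that represents~$1$, we have
\begin{equation}\label{E:Sum}
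\sum_{i=1}^{\ell} \chi(x_i)\bigl(f(g_{i-1}) + f(g_i)\bigr) = 0.
\end{equation}
\end{lemm}

\begin{proof}
The word can be transformed into the empty word by inserting or deleting subwords~$xx\ii$, with $x$ a letter, and replacing one side of the relation with the other. These operations do not alter the terms that come from the remaining letters, so it is enough to see that each of the subwords involved contributes zero. For~$xx\ii$, the two terms are opposite. Along either side of the relation, the weights alternate. So, if that side is read from~$g$ to~$g\D$, its contribution telescopes to
$$\pm\bigl(f(g) - (-1)^m f(g\D)\bigr),$$
which is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Dihedral}]
Let $x_1 \cdots x_\ell$ be a nonempty word that represents~$1$. Its exponent sum is zero, so two consecutive letters $x_p, x_{p+1}$ have opposite signs. If they are mutually inverse, they form the required pair, with $r = k = 0$. Otherwise, exchanging $a$ and~$b$ if necessary, we may assume $\{x_p, x_{p+1}\} = \{a, b\ii\}$.

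Put $f(g_p\D^k) = (-1)^{mk}$ for every integer~$k$, and $f = 0$ on the rest of~$A$. This is unambiguous, as $mk$ is the exponent sum of~$\D^k$, and Lemma~\ref{L:Sum} applies. The sum~\eqref{E:Sum} is made of the products $\chi(x_i) f(g_q)$ with $q \in \{i-1,i\}$. One of them, $\chi(x_p) f(g_p)$, equals~$1$, so another one equals~$-1$. This gives $i$, $q$ and~$k$ with $g_q = g_p\D^k$ and $(-1)^{mk}\chi(x_i) = -1$. By~\eqref{E:Conj}, the letter $\D^k x_i \D^{-k}$ is $a\ii$ or~$b$, so it is $x_j\ii$ with $j = p$ or $j = p+1$. Thus $x_i$ and~$x_j$ have opposite signs, and we have
$$p \in \{j-1,j\}, \qquad q \in \{i-1,i\}, \qquad g_q = g_p\D^k, \qquad \D^k x_i = x_j\ii\D^k.$$

These conditions are preserved when $(j,p,k)$ and $(i,q,-k)$ are exchanged, so we may assume $j < i$. Write $x_j \cdots x_i = s^e y\, t^{-e}$. The last condition gives $s\D^k = \D^k t$. By the other three, the subword $s^e y\, t^{-e}$ represents
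$$g_{j-1}\ii g_i = (g_{j-1}\ii g_p)\,\D^k\,(g_q\ii g_i),$$
where the first factor is $1$ or~$s^e$, and the last one is $1$ or~$t^{-e}$. Hence it represents $s^r\D^k$ for some~$r$. Then $y$ represents $s^{-e} s^r \D^k t^e$, which is $s^r\D^k$ again, so the pair is removable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Main}]
Only the case $n = 3$ remains. For $m = 3$, the group~$A$ is~$B_3$, and $\D$ is the half-twist. By Proposition~\ref{P:Dihedral}, a trivial diagram with some crossing contains a subdiagram $\s_i^e y \s_j^{-e}$ isotopic to $\s_i^r\D^k$, with $j = i$ for even~$k$ and $j = 3-i$ for odd~$k$. The latter braid is obtained by rotating the segment $[P_i,P_{i+1}]$ through $r$~half-turns about its midpoint, and then rotating the line of the three points through $k$~half-turns about the middle one. During this motion, the segment sweeps out an embedded disk, which avoids the third strand and ends at $[P'_j,P'_{j+1}]$. A braid isotopy extends to an ambient isotopy that fixes the two end planes, so $\s_i^e y \s_j^{-e}$ is a disk.
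\end{proof}

\begin{rema}
A second route to Proposition~\ref{P:Dihedral} is sketched in \cite[Remark~5.4]{Deh}. It starts from the known fact that the Cayley graph of~$A$ lies in the product of a tree and a line, which comes from the Garside normal form~\cite{Bes,CMW}. So both routes of~\cite{Deh} rest on knowing that the powers of~$\D$ separate the Cayley graph. Lemma~\ref{L:Sum} replaces this global information with a verification on the defining relation. Sums over the prefixes of a word that are invariant under relations are of course classical: ours is in the spirit of Fox derivatives~\cite{Fox}, and of the count of reflections that leads to the exchange condition in Coxeter groups \cite[Chapter~IV, \S1]{Bou}.
\end{rema}

We conclude with a word on the related problem, also discussed in~\cite{Deh}, of unbraiding a trivial diagram without adding crossings. Vernitski~\cite{Ver} recently showed that Reidemeister moves and cyclic permutations always suffice for this with $3$~strands, but not with~$4$. This does not directly give either part of Proposition~\ref{P:Main}. A Reidemeister move may create a disk where there was none, and his $4$-strand examples have the form $\s_2^{-p} Y \s_2^p Y\ii$ with $Y$ commuting with~$\s_2$, so they do contain removable pairs.

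\end{document}
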